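\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\Zp}{\mathbb Z_{(p)}}
\newcommand{\F}{\mathcal F}
\newcommand{\vac}{{\bf 1}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\pf}{\noindent{\bf Proof:}\ }
\newcommand{\qed}{\mbox{ $\square$}\medskip}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\begin{document}

\begin{center}
{\large Rationality does not imply $C_2$-cofiniteness\\ in positive characteristic}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Let $F$ be an algebraically closed field of characteristic $p>0$. We construct
a simple self-dual vertex operator algebra $V$ of CFT type over $F$ which is
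rational, with only one irreducible admissible module, but is neither
$C_2$-cofinite nor regular. For each $T>1$ prime to $p$ there is an
automorphism $g$ of order $T$ such that $V$ is not $g$-rational and $V^g$ is
not rational. We also show that every rational vertex operator algebra of CFT
type over $F$ has uncountably many rational extensions which are not
$C_2$-cofinite.
\end{abstract}

\section{Introduction}

This paper is concerned with the finiteness properties which can be deduced
from the rationality of a vertex operator algebra alone.

Let $V$ be a rational vertex operator algebra and $g$ an automorphism of finite
order. Four questions have been with the subject since [Z], [DLM1] and [DLM2].
Is $V$ necessarily $C_2$-cofinite? Is it regular? Is it $g$-rational? Is the
fixed point subalgebra $V^g$ rational? The expected answer is yes in each case.
Over $\C$, and for algebras of CFT type, the first two questions are equivalent
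[L2], [ABD]. The last two have positive answers if $V$ is in addition
$C_2$-cofinite and self-dual [CM], and this has recently been extended to
arbitrary finite groups [Ri]. Without $C_2$-cofiniteness it is known that $V$
is finitely generated [DZ]; algebras generated in low weights are studied in
[SY].

Vertex algebras were defined over arbitrary rings from the start [B], and those
of positive characteristic are the subject of modular moonshine [BR]. The
theory of rational vertex operator algebras over an arbitrary field was
developed in [DR] and [Re]. We will show that in every positive characteristic
the answer to all four questions is no (Theorem \ref{main}). A single algebra
serves as a counterexample. It is simple, self-dual and of CFT type, and the
order of $g$ can be any integer $T>1$ \emph{prime to $p$}. So the failure is
not caused by the failure of Maschke's theorem. We stress that the questions
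were first raised over $\C$, and that we do not decide them there. Our algebras
are not finitely generated, which is impossible over $\C$ by [DZ].

Theorem \ref{crit} is an analogue of a result of Dong, Li and Mason [DLM3], [DLM4]. They attach
to $V$ associative algebras $A_{g,n}(V)$ which act on the pieces of degree at
most $n$ of admissible $g$-twisted modules, and prove that $g$-rationality can
be tested on these algebras, one $n$ at a time. Their criterion asks for no
uniformity in $n$. We construct an infinitely generated $V$ in
which each $A_{1,n}(V)$ involves only finitely many generators, while some
$A_{g,n}(V)$ involves infinitely many. We arrange this with generalized free
fields. A pair of such fields of weight $h$ contributes in degree $|k|$ exactly
when $\binom{k+h-1}{2h-1}$ is nonzero modulo $p$. This happens for finitely
many $h$ if $k$ is an integer, and for infinitely many if it is not.

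The closest earlier work is that of Li and Mu [LM1], who constructed simple
quotients of the Heisenberg vertex algebras in characteristic $p$ and proved
that their modules are completely reducible. This is the untwisted case of
weight $h=1$ of what follows, and we use the same Stone--von Neumann argument.

In Section 2 we fix the definitions and introduce the version of $A_{g,n}(V)$
that we need. Section 3 contains the construction of a family of simple vertex
algebras $H(E)$. In Section 4 we determine their twisted modules and prove a
criterion for $g$-rationality. The counterexamples are given in Section 5.

\section{The associative algebra $\bar A_{g,n}(V)$}

Throughout, $F$ is an algebraically closed field of characteristic $p>0$, $T$
is a positive integer prime to $p$, and $\zeta\in F$ is a primitive $T$-th root
of unity. Let $\Zp$ be the ring of rational numbers with denominator prime to
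$p$. For $m\in\Zp$ the numbers $\binom mj$ lie in $\Zp$, and so have images in
$F$. We set $\partial_z^{(j)}z^m=\binom mj z^{m-j}$.

A \emph{graded vertex algebra} is a vertex algebra $V=\bigoplus_{n\in\Z}V_n$
with $\dim V_n<\infty$, $V_n=0$ for $n\ll0$, $\vac\in V_0$ and
$u_mV_n\subset V_{n+\wt u-m-1}$. It is of \emph{CFT type} if $V_0=F\vac$ and
$V_n=0$ for $n<0$. Write $D^{(j)}v=v_{-j-1}\vac$. As in [DR], $V$ is a
\emph{vertex operator algebra} if there is $\omega\in V_2$ whose modes
$L(m)=\omega_{m+1}$ satisfy $L(-1)=D^{(1)}$, $L(0)|_{V_n}=n$ and
$$[L(m),L(n)]=(m-n)L(m+n)+\binom{m+1}{3}\frac c2\,\delta_{m+n,0}.$$
(If $p=2$ it is the scalar $c/2$ which is given.) We let $C_2(V)$ be the span
of all $u_{-m}v$ with $m\geq2$. This contains the span of the $u_{-2}v$, so our
negative results hold for either definition.

Let $g$ be a grading-preserving automorphism with $g^T=1$, and set
$V^r=\{v\,|\,gv=\zeta^{-r}v\}$. Thus $V^0=V^g$. \emph{Weak $g$-twisted modules}
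are defined by the twisted Jacobi identity, exactly as in [DLM1]. All its
coefficients lie in $\Zp$. The modes $u_m$ of $u\in V^r$ are indexed by
$m\in\frac rT+\Z$. Such a module is \emph{admissible} if
$M=\bigoplus_{0\leq n\in\frac1T\Z}M(n)$ with
$u_mM(n)\subset M(n+\wt u-m-1)$. We call $V$ \emph{$g$-rational} if all
admissible $g$-twisted modules are completely reducible, and \emph{rational} if
this holds for $g=1$. It is \emph{regular} if every weak module is a direct sum
of irreducible ordinary modules.

Let $M$ be a weak $g$-twisted module, $u\in V^r$, $v\in V$ and $w\in M$. Taking
residues in the Jacobi identity gives
\begin{gather}
[u_m,v_n]=\sum_{j\geq0}\binom mj(u_jv)_{m+n-j},\label{comm}\\
(z_0+z_2)^{\kappa}Y(u,z_0+z_2)Y(v,z_2)w=(z_2+z_0)^{\kappa}Y(Y(u,z_0)v,z_2)w,
\label{assoc}
\end{gather}
where $\kappa\in\frac rT+\Z$ is such that $u_mw=0$ for $m\geq\kappa$. The case
$v=\vac$ of (\ref{assoc}) says that
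\begin{equation}\label{der}
Y(D^{(j)}u,z)=\partial_z^{(j)}Y(u,z).
\end{equation}
The next lemma is well known over $\C$; part (ii) underlies Section 3 of
[DLM4]. We include the proof to show that no denominators occur.

\begin{lem}\label{basic}
(i) Each $(u_jv)_lw$ is a finite $\Zp$-linear combination of vectors
$u_mv_nw$.

(ii) If $v_lw=0$ for $l\geq\lambda$, then
$$u_mv_nw=\sum_{0\leq i<\lambda-n}\ \sum_{j\geq0}\binom{m-\kappa}{i}
\binom{\kappa}{j}(u_{m-\kappa-i+j}v)_{n+\kappa+i-j}w.$$

(iii) If $u_jv=0$ for all $j\geq0$, then $Y(u_{-1}v,z)=Y(u,z)Y(v,z)$. If
$u_ju=0$ for all $j\geq0$, then
$$Y(u_{-1}^p\vac,z)=\sum_m u_m^p\,z^{-p(m+1)}.$$
\end{lem}

\pf Both sides of (\ref{assoc}) lie in $M((z_2^{1/T}))((z_0))$. Multiplying by
$(z_2+z_0)^{-\kappa}$ gives (i). For (ii) write
$$u_mv_nw=\Res_{z_0}\Res_{z_2}(z_0+z_2)^{m-\kappa}z_2^n\,
(z_0+z_2)^{\kappa}Y(u,z_0+z_2)Y(v,z_2)w.$$
In the expansion of $(z_0+z_2)^{m-\kappa}$ the terms containing $z_2^i$ with
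$n+i\geq\lambda$ contribute nothing. Discard them and apply (\ref{assoc}).

In (iii) the two fields commute by (\ref{comm}). Hence
$z_1^\kappa Y(u,z_1)Y(v,z_2)w$ is a power series in $z_1$, and we may put
$z_0=0$ in (\ref{assoc}). This proves the first assertion, and by induction
$Y(u_{-1}^p\vac,z)=Y(u,z)^p$. The coefficients of $Y(u,z)$ commute, so its
$p$-th power can be taken term by term. \qed

By (i), a module structure is determined by the modes of a set of generators of
$V$, and a subspace stable under these modes is a submodule.

For homogeneous $v\in V^0$ put $o(v)=v_{\wt v-1}$, and extend linearly. For
$0\leq n\in\frac1T\Z$ define
$$\bar A_{g,n}(V)=V^0\Big/\Big\{v\ \Big|\ o(v)=0\mbox{ on }
\bigoplus_{k\leq n}M(k)\mbox{ for all admissible $g$-twisted }M\Big\}.$$
Over $\C$ this is the quotient of the algebra $A_{g,n}(V)$ of [DLM4] which acts
faithfully on these spaces.

\begin{prop}\label{alg}
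Given a product of modes of total degree zero, there is $v\in V^0$ such that
the product acts as $o(v)$ on $\bigoplus_{k\leq n}M(k)$ for every admissible
$g$-twisted module $M$. In particular $\bar A_{g,n}(V)$ is an associative
algebra under composition of operators.
\end{prop}

\pf If $w$ has degree at most $n$, then $\kappa$ and $\lambda$ in Lemma
\ref{basic} (ii) can be chosen in terms of $n$, $\wt u$ and $\wt v$. Apply this
to the last two factors and use induction on the number of factors. A mode of
degree zero has integral index, so it belongs to an element of $V^0$. \qed

\section{The vertex algebra $H(E)$}

For a positive integer $h$ set
$$c_h(k)=\binom{k+h-1}{2h-1}=\frac{1}{(2h-1)!}\prod_{|j|<h}(k+j).$$
Then $c_h(-k)=-c_h(k)$, $c_h(h)=1$, and $c_h(k)=0$ for integers $k$ with
$|k|<h$.

Let $E$ be a nonempty set of positive integers. Over $\C$ there is a
generalized free field algebra [K], freely generated by vectors $a^h,b^h$ of
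weight $h$, for $h\in E$. Write $Y(a^h,z)=\sum a^h(k)z^{-k-h}$, and similarly
for $b^h$. The only nonzero commutators are
\begin{equation}\label{ccr}
[a^h(k),b^h(-k)]=c_h(k).
\end{equation}
Equivalently, $a^h_jb^h=\delta_{j,2h-1}\vac$ for $j\geq0$. The underlying space
is the polynomial ring in the variables $a^h(-k),b^h(-k)$ with $k\geq h$. The
modes with $|k|<h$ act as zero, and for $k\geq h$
\begin{equation}\label{ann}
a^h(k)=c_h(k)\frac{\partial}{\partial b^h(-k)},\qquad
b^h(k)=c_h(k)\frac{\partial}{\partial a^h(-k)}.
\end{equation}
We have $a^h(-h-j)\vac=D^{(j)}a^h$. The vertex operator of a monomial is a
normally ordered product of fields $\partial_z^{(j)}Y(a^h,z)$ and
$\partial_z^{(j)}Y(b^h,z)$. So the polynomials with integer coefficients form a
vertex algebra $\tilde H_\Z$ over $\Z$. Put $\tilde H=F\otimes\tilde H_\Z$.
This is a graded vertex algebra of CFT type.

Let $I$ be the ideal of the polynomial ring $\tilde H$ generated by the $p$-th
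powers of all the variables, together with those variables $a^h(-k)$, $b^h(-k)$
for which $c_h(k)=0$ in $F$. Define
$$H(E)=\tilde H/I.$$

\begin{lem}\label{simple}
$I$ is an ideal of the vertex algebra $\tilde H$, and $H(E)$ is a simple graded
vertex algebra of CFT type.
\end{lem}

\pf The operators (\ref{ann}) kill the generators of $I$, so $I$ is a graded
submodule. The quotient is a truncated polynomial ring, on which the modes
provide all multiplications and all partial derivatives. It is therefore an
irreducible module. Consequently $I$ contains every graded submodule which has
no component of weight zero. The identity
$$u_mD^{(j)}=\sum_{i=0}^j\binom miD^{(j-i)}u_{m-i}$$
shows that $\sum_jD^{(j)}I$ is such a submodule. Thus $I$ is stable under all
$D^{(j)}$, and is an ideal by skew symmetry. \qed

Note that $H(E\cup E')=H(E)\otimes H(E')$ if $E$ and $E'$ are disjoint, and
that $H(E)$ is the union of its subalgebras $H(E')$ with $E'\subset E$ finite.

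Invariant bilinear forms in characteristic $p$ are defined by means of divided
powers $L_1^{(j)}$; see [LM2].

\begin{lem}\label{dual}
$H(E)$ is self-dual, that is, it has a nondegenerate invariant bilinear form.
\end{lem}

\pf Let $L_1$ be the derivation of the polynomial ring $\tilde H_\Z$ which
kills $a^h(-h)$, sends $a^h(-k)$ to $(k+h-1)a^h(1-k)$ for $k>h$, and acts
likewise on the $b^h(-k)$. This makes $\C\otimes\tilde H_\Z$ a M\"obius vertex
algebra with quasi-primary generators. By [Ro] it has an invariant form with
$(\vac,\vac)=1$. The adjoint of $a^h(k)$ is $(-1)^ha^h(-k)$, and similarly for
$b^h$, so the form is integral on $\tilde H_\Z$. The operator
$L_1^{(j)}=L_1^j/j!$ sends $a^h(-k)$ to $\binom{k+h-1}{j}a^h(j-k)$ or to zero.
So it preserves $\tilde H_\Z$, by the Leibniz rule.

We may therefore reduce modulo $p$. The radical is a graded submodule without
component of weight zero, so it lies in $I$. It contains $I$ because $I$ is a
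submodule orthogonal to $\vac$. Finally $L_1^{(j)}$ preserves the radical,
being adjoint to $D^{(j)}$. \qed

\section{The functor $\Omega$}

In this section $V=H(E)$, and $g$ is the automorphism of order $T$ given by
\begin{equation}\label{g}
ga^h=\zeta^{-1}a^h,\qquad gb^h=\zeta b^h\qquad(h\in E).
\end{equation}
We allow $T=1$. On a weak $g$-twisted module there are operators $a^h(k)$ and
$b^h(-k)$ for $k\in\frac1T+\Z$. They satisfy (\ref{ccr}), by (\ref{comm}). From
now on $c_h(k)$ is regarded as an element of $F$, unless we say otherwise.

We will use Lucas' theorem: if $m\in\Zp$ and $0\leq N\in\Z$ have $p$-adic
digits $m_i$ and $N_i$, then $\binom mN=\prod_i\binom{m_i}{N_i}$ in $F$.

\begin{lem}\label{rel}
On any weak $g$-twisted $V$-module, $a^h(k)^p=b^h(-k)^p=0$. If $c_h(k)=0$, then
$a^h(k)=b^h(-k)=0$.
\end{lem}

\pf The first statement follows from Lemma \ref{basic} (iii). For the second,
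put $m=k+h-1$ and $N=2h-1$, so that $a^h(k)=a^h_m$ and $\binom mN=0$. There is
an index $i$ with $m_i<N_i$. Set $j=(p-N_i)p^i$. The $i$-th digit of $N+j$ is
$0$, so $c_h(h+j)=\binom{N+j}{N}=0$. Hence $D^{(j)}a^h=0$ in $V$, and
(\ref{der}) gives
$$\binom{-m-1}{j}a^h_m=0.$$
The $i$-th digit of $-m-1$ is $p-1-m_i\geq p-N_i$. So the binomial coefficient
is nonzero and $a^h_m=0$. Since $c_h(-k)=-c_h(k)$, the same argument applies to
$b^h(-k)$. \qed

Thus the modes which are central in (\ref{ccr}) vanish on every module. We
index the others by
$$S_g=\{(h,k)\ |\ h\in E,\ k\in{\textstyle\frac1T}+\Z,\ c_h(k)\neq0\}.$$
For $s=(h,k)\in S_g$ we have $k\neq0$. Put $|s|=|k|$ and
$$(x_s,\partial_s)=
\begin{cases}
\big(b^h(-k),\ c_h(k)^{-1}a^h(k)\big)&\mbox{if }k>0,\\
\big(a^h(k),\ c_h(-k)^{-1}b^h(-k)\big)&\mbox{if }k<0.
\end{cases}$$
Then $x_s$ has degree $|s|$, $\partial_s$ has degree $-|s|$, operators with
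different indices commute, and
\begin{equation}\label{weyl}
[\partial_s,x_s]=1,\qquad x_s^p=\partial_s^p=0.
\end{equation}
For $P\subset S_g$ let $B_P$ be the graded algebra defined by these generators
and relations, with $s\in P$. It acts irreducibly on
$$\F_P=F[x_s\,|\,s\in P]/(x_s^p\,|\,s\in P).$$
We omit the subscript if $P=S_g$. For a $B_P$-module $M$ set
$$\Omega_P(M)=\{w\in M\ |\ \partial_sw=0\mbox{ for all }s\in P\}.$$
If $P$ is finite, then $\dim B_P\leq(\dim\F_P)^2$, so $B_P=\End\F_P$. In that
case the natural map
\begin{equation}\label{morita}
\F_P\otimes\Omega_P(M)\longrightarrow M
\end{equation}
is an isomorphism. It is also an isomorphism for infinite $P$, provided each
vector is killed by all but finitely many $\partial_s$ with $s\in P$. Indeed,
$M$ is then the directed union of the $B_Q$-modules $\Omega_{P\setminus Q}(M)$,
for $Q\subset P$ finite.

Call a $B$-module \emph{smooth} if for each vector $w$ and each $h\in E$ we
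have $\partial_{(h,k)}w=0$ for all but finitely many $k$.

\begin{prop}\label{equiv}
Weak $g$-twisted $V$-modules are the same as smooth $B$-modules. Admissible
$g$-twisted modules are the same as $B$-modules graded by the nonnegative
elements of $\frac1T\Z$. The submodules are the same on both sides.
\end{prop}

\pf By Lemma \ref{rel} a weak $g$-twisted module is a smooth $B$-module. In
view of Lemma \ref{basic} (i), we need only show that every smooth $B$-module
arises in this way.

We begin with $\F$. Let $R$ be the polynomial ring over $\Zp$ in the symbols
$a^h(k)$ and $b^h(l)$, where $k\in\frac1T+\Z$ and $l\in-\frac1T+\Z$ are
negative. Let the positive modes act by (\ref{ann}), with $c_h(k)\in\Zp$, and
the zero modes by $0$. The relations (\ref{ccr}) hold. Since
$\C\otimes\tilde H_\Z$ is freely generated, the theory of local systems of
twisted vertex operators [L1] makes $\C\otimes R$ a weak twisted module for it.
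By Lemma \ref{basic} (i), which is equally valid over $\C$, the modes of
$\tilde H_\Z$ preserve $R$. Hence $F\otimes R$ is a weak $g$-twisted
$\tilde H$-module, and $\F$ is a quotient of it.

We must check that $Y(v,z)=0$ on $\F$ for $v\in I$. It is enough to do so for
the generators of $I$, and we consider those involving $a^h$. Put $N=2h-1$. On
$\F$ the operators $a^h_m$ commute and have zero $p$-th power, and $a^h_m=0$
unless $\binom mN\neq0$. If $u=D^{(j)}a^h$, then
$Y(u_{-1}^p\vac,z)=0$ by (\ref{der}) and Lemma \ref{basic} (iii). If moreover
$c_h(h+j)=\binom{N+j}N=0$, the identity
$$\binom{-m-1}{j}\binom mN=(-1)^j\binom{N+j}{N}\binom{m+j}{N+j}$$
shows that $Y(u,z)=0$. So $\F$ is a weak $g$-twisted $V$-module.

Now let $M$ be any smooth $B$-module. For finite $E'\subset E$ apply
(\ref{morita}) to $P=\{(h,k)\in S_g\,|\,h\in E'\}$. What we have just proved,
with $E'$ in place of $E$, makes $M$ a weak $g$-twisted $H(E')$-module. These
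structures are compatible, as they are determined by the generators. Together
they define a weak $g$-twisted $V$-module. \qed

To construct non-split modules, let $\hat\F$ be the space of possibly infinite
linear combinations of the monomials $x^\alpha=\prod x_s^{\alpha_s}$ of $\F$,
subject to two conditions. The numbers $\sum\alpha_s$ are bounded, and for each
$h$ only finitely many variables $x_{(h,k)}$ occur. This is a smooth
$B$-module containing $\F$.

\begin{lem}\label{socle}
Every nonzero submodule of $\hat\F$ contains $\F$. So a submodule which
properly contains $\F$ is not completely reducible.
\end{lem}

\pf Given $w\neq0$, choose a monomial $x^\alpha$ occurring in $w$ with
$\sum\alpha_s$ maximal. As all $\alpha_s<p$, the vector $\partial^\alpha w$ is
a nonzero multiple of $1$. \qed

Set $S_{g,n}=\{s\in S_g\,|\,|s|\leq n\}$. We can now prove the analogue for
$H(E)$ of the criterion in [DLM4].

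\begin{thm}\label{crit}
The following are equivalent:

(a) $V$ is $g$-rational.

(b) $\bar A_{g,n}(V)$ is finite-dimensional for all $n$.

(c) $S_{g,n}$ is finite for all $n$.

\noindent If they hold, then $M\cong\F\otimes\Omega(M)$ for every admissible
$g$-twisted module $M$, and
$\bar A_{g,n}(V)=\bigoplus_{k\leq n}\End\F(k)$. If they fail, then $V^g$ is not
rational.
\end{thm}

\pf Assume (c). Let $M$ be admissible and take $P=S_{g,n}$. In degrees at most
$n$ we have $\F_P=\F$ and $\Omega_P(M)=\Omega(M)$. So (\ref{morita}) shows that
$\F\otimes\Omega(M)\to M$ is an isomorphism in these degrees. As $n$ is
arbitrary, $M$ is a direct sum of copies of $\F$, shifted by nonnegative
degrees. This proves (a), and shows that $\bar A_{g,n}(V)$ embeds in
$\bigoplus_{k\leq n}\End\F(k)$. The degree zero part of $B_P=\End\F_P$ maps
onto the latter algebra. So the embedding is onto by Proposition \ref{alg}.
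This proves (b).

Assume that (c) fails. Then for some $d$ there are infinitely many $s$ with
$|s|=d$. The corresponding operators $x_s\partial_s$ are linearly independent
on $\F(d)$. They belong to $\bar A_{g,d}(V)$ by Proposition \ref{alg}, so (b)
fails. At most two of these $s$ have a given first coordinate. Hence
$$w=\sum_{|s|=d}x_s$$
lies in $\hat\F$, but not in $\F$. The module $M=Bw$ is admissible because $w$
is homogeneous. By Lemma \ref{socle} it is not completely reducible, so (a)
fails.

Finally, suppose that $V^g$ is rational. The space $M$ is the direct sum of the
$T$ admissible $V^g$-modules $\bigoplus_{n\in r/T+\Z}M(n)$. So $\F$ has a
$V^g$-stable complement $C$ in $M$. Choose $f\in\F$ with $w+f\in C$, and choose
$s=(h,k)$ with $|s|=d$ such that $x_s$ does not occur in $f$. The operator
$x_s\partial_s$ is a multiple of a product of a mode of $a^h$ and a mode of
$b^h$. All $a^h_jb^h$ and $b^h_ja^h$ lie in $V^g$, so $x_s\partial_s$ preserves
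$C$ by Lemma \ref{basic} (ii). Thus
$$x_s=x_s\partial_s(w+f)\in C\cap\F=0,$$
a contradiction. \qed

\section{The counterexamples}

It remains to choose $E$ so that $H(E)$ has a conformal vector, and to decide
when the sets $S_{g,n}$ are finite.

\begin{lem}\label{arith}
Let $k\in\Zp$.

(i) $c_{ph}(k)=0$ unless $k\in p\Zp$, and $c_{ph}(pk)=c_h(k)$.

(ii) If $k\notin\Z$, then $c_h(k)\neq0$ for infinitely many $h$.
\end{lem}

\pf We have $2ph-1=p(2h-1)+(p-1)$ and $pk+ph-1=p(k+h-1)+(p-1)$. So (i) follows
from Lucas' theorem.

For (ii) put $u=1+y$ and $t=u-2+u^{-1}=y^2/(1+y)$. We claim that
\begin{equation}\label{cheb}
u^k-u^{-k}=(u-u^{-1})\sum_{h\geq1}c_h(k)t^{h-1}
\end{equation}
in $\Zp[[y]]$, and hence in $F[[y]]$. For nonnegative integers $k$ this is a
classical formula for Chebyshev polynomials. Indeed
$$c_h(k+1)-2c_h(k)+c_h(k-1)=c_{h-1}(k),$$
where $c_0=0$. So both sides satisfy $f(k+1)-2f(k)+f(k-1)=tf(k)$, and they
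agree at $k=0,1$. The general case follows because each coefficient of a power
of $y$ is a polynomial in $k$.

The series $u^l\in F[[y]]$, for $l\in\Zp$, are linearly independent. For $u^l$
is an eigenvector of every $u^j\partial_y^{(j)}$ with eigenvalue $\binom lj$,
and the eigenvalues $\binom l{p^i}$ are the digits of $l$. Now suppose that
$c_h(k)=0$ for almost all $h$. Then (\ref{cheb}) expresses $u^k-u^{-k}$ as a
finite linear combination of integral powers of $u$. This forces $k\in\Z$. \qed

\begin{lem}\label{fg}
A $C_2$-cofinite graded vertex algebra $W$ of CFT type is finitely generated.
\end{lem}

\pf Choose $N$ such that $W_n\subset C_2(W)$ for $n>N$. Such a $W_n$ is spanned
by vectors $u_{-m}v$ with $m\geq2$, and then $\wt u$ and $\wt v$ are less than
$n$. So $\bigoplus_{n\leq N}W_n$ generates $W$. \qed

\begin{thm}\label{ext}
Let $U$ be a rational vertex operator algebra of CFT type over $F$, and let $E$
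be an infinite set of positive multiples of $p$. Then $W=U\otimes H(E)$ is a
rational vertex operator algebra of CFT type, with the conformal vector of $U$.
Its irreducible admissible modules correspond bijectively to those of $U$. It
is neither finitely generated nor $C_2$-cofinite. Different sets $E$ give
algebras with different graded dimensions.
\end{thm}

\pf By Lemma \ref{arith} (i), all weights of $H(E)$ are divisible by $p$. In
particular $D^{(1)}=0$ on $H(E)$. So the conformal vector of $U$ satisfies
$L(-1)=D^{(1)}$ on $W$, and $L(0)=n$ on $W_n$.

Take $T=1$ in Section 4. If $(h,k)\in S_{1,n}$, then $k$ is an integer with
$c_h(k)\neq0$, so $h\leq|k|\leq n$. Thus $S_{1,n}$ is finite; this holds for
any set $E$. Also $\F=H(E)$. By Theorem \ref{crit}, every admissible $W$-module
$M$ is isomorphic to $H(E)\otimes\Omega(M)$. Here $\Omega(M)$ is an admissible
$U$-module, since the modes of $U$ commute with those of $H(E)$. So $\Omega$
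and $N\mapsto H(E)\otimes N$ are inverse equivalences between the two
categories of admissible modules. This gives the assertions about modules.

Any finite subset of $W$ lies in a proper subalgebra $U\otimes H(E')$ with $E'$
finite. So $W$ is not finitely generated, and it is not $C_2$-cofinite by Lemma
\ref{fg}. Finally, if $h$ is the least integer belonging to just one of two
sets $E_1$ and $E_2$, the dimensions of the two algebras in weight $h$ differ
by $2$. \qed

We come to the main result.

\begin{thm}\label{main}
Let $E=\{1,p,2p,3p,\dots\}$ and $V=H(E)$. Then $V$ is a simple self-dual vertex
operator algebra of CFT type, and the following hold:

(a) $V$ is rational, and $V$ is its only irreducible admissible module up to a
shift of degree. Moreover $\bar A_{1,n}(V)=\bigoplus_{k\leq n}\End V_k$.

(b) $V$ is not finitely generated, not $C_2$-cofinite and not regular.

(c) Let $T>1$ be prime to $p$, and let $g$ be the automorphism (\ref{g}) of
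order $T$. Then $V$ is not $g$-rational and $V^g$ is not rational.
\end{thm}

\pf $V$ is simple, self-dual and of CFT type by Lemmas \ref{simple} and
\ref{dual}. In characteristic zero, $a^1$ and $b^1$ generate the Heisenberg
vertex operator algebra of rank two. Its conformal vector
$\omega=a^1(-1)b^1(-1)\vac$ is defined over $\Z$ and has $c/2=1$. So
$U=H(\{1\})$ is a vertex operator algebra over $F$. As observed in the last
proof, the sets $S_{1,n}$ are always finite. Hence $U$ and $V$ are rational by
Theorem \ref{crit}, which also gives the rest of (a).

Theorem \ref{ext} applies to $V=U\otimes H(E\setminus\{1\})$. It shows that $V$
is a vertex operator algebra, and that it is neither finitely generated nor
$C_2$-cofinite. For $T=1$ the weak module $\hat\F$ contains
$\sum_{h\in E}x_{(h,-h)}$, which is not in $\F$. By Lemma \ref{socle} it is not
completely reducible. This proves (b).

For (c), note that $g$ fixes $\omega$. Choose $k\in\frac1T+\Z$ which lies in
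$p\Zp$, and write $k=pl$. Then $l\notin\Z$, because $T>1$. By Lemma
\ref{arith},
$$c_{ph}(k)=c_h(l)\neq0$$
for infinitely many $h$. So $S_{g,|k|}$ contains infinitely many pairs
$(ph,k)$, and (c) follows from Theorem \ref{crit}. \qed

\begin{rem}{\rm
The higher algebras are needed to detect (c). If $M$ is an admissible
$g$-twisted $V$-module, every nonzero vector of $M(0)$ lies in $\Omega(M)$, and
so generates a copy of $\F$. Hence $\bar A_{g,0}(V)=F$.}
\end{rem}

We do not know whether a \emph{finitely generated} rational vertex operator
algebra must be $C_2$-cofinite, in any characteristic. By [DZ], over $\C$ this
is the original question.

\end{document}
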